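# Estimating the False Discovery Proportion Under Unknown Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** When test statistics are correlated, the false discovery proportion (FDP) of a study can be far from its mean. Its variance describes this uncertainty, but does not tell the investigator which value has occurred. We show that the realized FDP can be recovered from a single vector of test statistics, simultaneously for all thresholds. No covariance estimate, factor model, weak dependence condition or model for the alternatives is needed. Suppose that the null statistics are jointly Gaussian, that at most $s$ of the $p$ hypotheses are false, and that each null statistic has absolute correlation above a fixed $\rho<1$ with at most $d$ null statistics. Then the minimax error for the whole FDP curve lies between two powers of $s/p+d/s$. Uniformly consistent estimation is therefore possible if and only if $d\ll s\ll p$. For approximate factor models with an unrestricted number of factors and $s\ge\sqrt{dp}$, we also find the exact exponent of the minimax rate at a given threshold.

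## 1 Introduction

In a large-scale study, $p$ hypotheses are tested at once and the rejected ones are reported as discoveries. Table 1 fixes the notation. The investigator sees $R$ and would like to know $V$.

*Table 1: Outcomes of $p$ tests.*

| | Retained | Rejected | Total |
|---|---|---|---|
| Null | $p_0-V$ | $V$ | $p_0$ |
| Non-null | $p_1-S$ | $S$ | $p_1$ |
| Total | $p-R$ | $R$ | $p$ |

The quality of the list is measured by $\mathrm{FDP}=V/(R\vee1)$. Benjamini and Hochberg (1995) proposed to control its mean, the false discovery rate. For correlated two-sided Gaussian tests their procedure can exceed its nominal level (Dobriban, 2026; Lei, 2026). Even a correct mean may say little about the study at hand (Owen, 2005; Efron, 2007).

One response is to describe the distribution of the FDP. Delattre and Roquain (2016) proved limit theorems under conditions on the correlations. Mei, Yu and Jiang (2022) derived the asymptotic variance under weak dependence, and raised the questions of arbitrary dependence, of the unknown proportion $p_0/p$, and of other statistics such as $t$.

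A second response is to estimate the realized FDP itself. The general guarantees available use information beyond the $p$ statistics. Fan, Han and Gu (2012) take the covariance matrix as known. Fan and Han (2017) estimate its eigenstructure from a sample, under structural assumptions. Zheng, Li, Jiang and Yu (2026) use at least three statistics per hypothesis and a non-vanishing fraction of signals.

Efron (2007) proposed instead to read the effect of correlation from the histogram of the statistics. Schwartzman (2010), Sun and Stephens (2018) and Sun (2026) developed this idea through Hermite expansions. The last paper reports good numerical accuracy, and lists the sparse regime and intervals for the realized FDP among its open questions. Minimax theory exists when the realized null is a shifted or rescaled normal distribution, as under equicorrelation (Carpentier et al., 2021; Roquain and Verzelen, 2022). To our knowledge, it was not known whether the statistics alone determine the FDP under general correlation.

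We prove that they do, with polynomial accuracy, unless the signals are dense or the null statistics form large clusters of near-duplicates. Both exceptions are necessary in the minimax sense. The estimator needs no estimate of $p_0/p$, and it also applies to $t$-statistics. We then determine the exact cost of unknown dependence in approximate factor models. All proofs are in the Supplementary Materials.

## 2 FDP Under Unknown Dependence

Let $Z_1,\dots,Z_p$ be the statistics and $\mathcal H_0$ the set of true nulls. Write $\phi$ for the standard normal density and $z_{t/2}$ for its $(t/2)$-quantile. Put
$$N(z)=\#\{i:|Z_i|>z\},\qquad N_0(z)=\#\{i\in\mathcal H_0:|Z_i|>z\}.$$
For $t\in(0,1]$, let $R(t)=N(|z_{t/2}|)$, $V(t)=N_0(|z_{t/2}|)$ and $\mathrm{FDP}(t)=V(t)/\{R(t)\vee1\}$.

Fan et al. (2012) and Mei et al. (2022) work in the mean-shift model
$$(Z_1,\dots,Z_p)^T\sim N(\boldsymbol\mu,\boldsymbol\Sigma),\qquad \sigma_{ii}=1,\qquad \mathcal H_0=\{i:\mu_i=0\}.\tag{1}$$
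For fixed $t$ and weak dependence, $V(t)$ is close to $p_0t$. With sparse signals, however, the relevant thresholds have $t\asymp p_1/p\to0$, and very small correlations can destroy this approximation. For example, let all correlations equal $z_{t/2}^{-2}$, with $t\to0$ and $p_0t\to\infty$. Conditioning on the common factor $W\sim N(0,1)$ gives $V(t)/(p_0t)\to e^{-1/2}\cosh W$. The variance of the FDP then need not tend to zero.

We use a larger model. For $\rho\in(0,1)$ and an integer $d\ge1$, the class $\mathcal P(\rho,d)$ consists of all choices of $\mathcal H_0$ and of the joint law of the statistics such that:

- **(A1)** $(Z_i)_{i\in\mathcal H_0}$ is centered Gaussian, with variances in $[1/4,1]$;
- **(A2)** for each $i\in\mathcal H_0$, at most $d$ indices $j\in\mathcal H_0$, including $i$, have $|\mathrm{Corr}(Z_i,Z_j)|>\rho$.

The non-null statistics are arbitrary and may depend on the nulls in any way. The null covariance matrix may be singular, and all its correlations may be as large as $\rho$. We call the pairs counted in (A2) *near-duplicates*. Our bounds involve
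$$\Delta(x)=\frac xp+\frac dx,\qquad \Delta(0)=\infty .$$

## 3 Estimability of FDP

### 3.1 Recovery of the FDP curve

**Theorem 1.** *For every $\rho\in(0,1)$ there are $C,c>0$ with the following property. Let $\widehat{\mathrm{FDP}}$ be the estimator of Section 4.1, which uses only $|Z_1|,\dots,|Z_p|$, $\rho$ and $d$. For every model in $\mathcal P(\rho,d)$ with $p_1\le p/2$ and every $u\in(0,1)$, with probability at least $1-Cu^c$,*
$$\big|\widehat{\mathrm{FDP}}(t)-\mathrm{FDP}(t)\big|\le C\Big\{1+\frac{p_1}{R(t)}\Big\}\,\Delta(R(t))^c\tag{2}$$
*simultaneously for all $t$ with $\Delta(R(t))\le u$.*

**Remark 1.** The bound is non-asymptotic, and $t$ may be chosen after seeing the data. For any threshold rule that makes of order $p_1$ rejections, the error is $O_P\{(p_1/p+d/p_1)^c\}$. This includes the example of Section 2, where the FDP itself stays random in the limit.

**Remark 2.** The proof rests on two properties of the realized null tail that hold throughout $\mathcal P(\rho,d)$. Beyond a high order statistic, $N_0$ decays exponentially. Around that order statistic, $N_0$ is close to a polynomial of logarithmic degree. Two explanations of the same data thus differ by a polynomial that is bounded on one side of a point and decays exponentially on the other. Such a polynomial is very small at that point.

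To state the minimax consequence, let
$$\mathcal R=\inf_{\widehat V}\ \sup_{\mathcal P(\rho,d),\ p_1\le s}\ E\sup_{0<t\le1}\frac{|\widehat V(t)-V(t)|}{R(t)\vee s},$$
where the infimum is over all estimators based on $Z_1,\dots,Z_p$. When $R(t)\ge s$, the ratio is exactly the error in the FDP.

**Corollary 1.** *There are $C,c>0$, depending only on $\rho$, such that for all integers $1\le d\le s\le p/2$,*
$$\frac1{13}\Big(\frac sp+\frac ds\Big)\le\mathcal R\le C\Big(\frac sp+\frac ds\Big)^c.\tag{3}$$
*In particular, for fixed $\rho$, $\mathcal R\to0$ if and only if $s/p\to0$ and $d/s\to0$.*

**Remark 3.** Write $b^2$ for the upper bound in (3), and let $\widehat V$ attain it. By Markov's inequality, $\widehat V(t)\pm b\{R(t)\vee s\}$ is a simultaneous confidence band for $V(t)$ of level $1-b$. Report the longest list for which the upper limit is at most $\alpha R(t)$, or nothing if there is no such list. With probability at least $1-b$, the result has $\mathrm{FDP}\le\alpha$. On the same event it contains every list with $V(t)+2b\{R(t)\vee s\}\le\alpha R(t)$, including those chosen with knowledge of $\mathcal H_0$.

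Since (A1) allows unknown and unequal variances, studentized statistics are also covered.

**Corollary 2.** *Let $T_1,\dots,T_p$ be the one-sample $t$-statistics from $\nu+1$ independent $N(\boldsymbol\mu,\boldsymbol\Sigma)$ vectors, where $\nu\ge22\log p$. Suppose the null correlations satisfy (A2) and $p_1\le p/2$. Then the conclusion of Theorem 1 holds for $Z_i=T_i/\sqrt2$.*

The lower bound in (3) uses the freedom of the alternatives. In model (1), at one prespecified threshold, (A2) can be dropped if a logarithmic rate is acceptable.

**Proposition 1.** *Assume (1) with any $\boldsymbol\Sigma$ and $p_1\le s$. Let $z=|z_{t/2}|\ge2$, $h=8(\log z)/z$ and $\check V=\max\{N(z)-N(z+h),\,N(z)-s\}$. Then, for a universal constant $C$,*
$$E\,\frac{|\check V-V(t)|}{R(t)\vee s}\le C\,\frac{\log z}{z}.$$

### 3.2 The exact cost of unknown dependence

Let $\mathcal F(\rho,d)$ be the class in which the non-nulls are arbitrary and the nulls are centered Gaussian, with unit variances and covariance matrix
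$$\mathbf B+\mathbf A,\qquad \mathbf B\succeq0,\quad\mathbf A\succeq0,\quad\max_iB_{ii}\le\rho,\quad\|\mathbf A\|_{\rm op}\le d.$$
Thus common factors explain at most a fraction $\rho$ of each variance, and their number is unrestricted. Every correlation matrix with smallest eigenvalue at least $1-\rho$ qualifies with $d=1$. Since $\sum_jA_{ij}^2\le d$, this class is contained in $\mathcal P((1+\rho)/2,\lceil4d/(1-\rho)^2\rceil)$.

Define
$$\beta=\sqrt{1-\rho},\qquad\vartheta=\operatorname{artanh}\beta,\qquad\gamma=\frac\beta\vartheta,\qquad\kappa_\rho(r)=\int_\gamma^r\sqrt{\frac{1-\gamma/x}{1-\rho}}\,dx .$$
Note that $\gamma<1<\gamma/\rho$.

**Theorem 2.** *Fix $\rho\in(0,1)$ and $r\in(\gamma,\gamma/\rho)$. Suppose that $\epsilon=s/p\to0$, $t=\epsilon^{r+o(1)}$, $d\le pt$ and $dp\le s^2$. Then*
$$\inf_{\widehat V}\ \sup_{\mathcal F(\rho,d),\ p_1\le s}E|\widehat V-V(t)|\ \asymp\ \sqrt{dpt}+s\,\epsilon^{\kappa_\rho(r)+o(1)}.\tag{4}$$
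*The estimator of Section 4.2 attains this rate.*

**Remark 4.** The first term in (4) is sampling noise. The second measures how far correlated noise can be confused with signal. At $t\asymp s/p$, the error relative to $s$ is $\sqrt{d/s}+\epsilon^{\kappa_\rho(1)+o(1)}$. For $\rho=0.5$, $0.1$ and $0.01$, the exponent is about $0.09$, $0.26$ and $0.44$.

**Remark 5.** At the ends of the range, $\kappa_\rho(\gamma)=0$ and $\kappa_\rho(\gamma/\rho)=\gamma/\rho-1$. These values correspond to the trivial error bounds $s$ and $pt$. As $\rho\to0$, $\kappa_\rho(r)\to r$, which matches the error $\sqrt{pt}+st$ of the estimator $pt$ under independence.

## 4 Estimation of FDP

### 4.1 General dependence

Let $a\in(0,1/4]$ and $C_0\ge1$ be the constants of Lemmas 1 and 3 below, which depend only on $\rho$. Put $A_0=3a^{-2}+4$. For each power of two $m$ with $\Delta(m)<1$, set
$$L=\log\frac pm,\qquad\ell=\frac1{A_0}\log\frac1{\Delta(m)},\qquad w=\frac{a^2\ell}{\sqrt L},\qquad n=\lceil C_0\ell\rceil.\tag{5}$$

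1. Let $\hat z$ be the $m$th largest of $|Z_1|,\dots,|Z_p|$.
2. Among polynomials $P$ of degree at most $n$, let $\widehat P$ minimize the convex criterion
$$\sup_{|x|\le1}\ e^{a^3\ell x_+}\,\Big|P(x)-1(x<0)\frac{N(\hat z+wx)}m\Big|,\tag{6}$$
where $x_+=\max(x,0)$. Break ties by the Euclidean norm of the coefficients.
3. If $m/2\le R(t)<m$, then $x=(|z_{t/2}|-\hat z)/w\ge0$. Set $\widehat{\mathrm{FDP}}(t)=1(x\le1)\,m\widehat P(x)/R(t)$, truncated to $[0,1]$.

At thresholds not covered by any such $m$, set $\widehat{\mathrm{FDP}}(t)=1\{R(t)>0\}$.

### 4.2 Approximate factor models

Let $h_0,h_1,\dots$ be the orthonormal Hermite functions, so that $h_0(x)=\pi^{-1/4}e^{-x^2/2}$. Put $\psi_k(x)=\beta^{-1/4}h_k(x/\sqrt\beta)$. With $n$ the smallest even integer not below $\vartheta^{-1}\log(p/s)$, define
$$\widehat V=\sum_{k<n}b_k\sum_{i=1}^p\psi_k(Z_i),\qquad b_k=\int_{|x|>|z_{t/2}|}\psi_k(x)\,dx.\tag{7}$$
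The Gaussian-derivative expansion of Schwartzman (2010) has polynomial moments as its coefficients. The functions $\psi_k$ are uniformly bounded, so each non-null statistic has bounded influence on (7).

## 5 Discussion

Dependence can leave the FDP random even as $p\to\infty$. When $d\ll s\ll p$, this randomness is observable: the statistics reveal which value has occurred.

Three questions remain. First, the exponent $c$ given by our proof of Theorem 1 is very small. The tuning constants in (5) are not designed for practice, and we make no claim about numerical performance. The best exponent over $\mathcal P(\rho,d)$ is unknown.

Second, Theorem 2 assumes $s\ge\sqrt{dp}$. For sparser signals, Corollary 1 still gives a polynomial rate, but not the exact one.

Third, our upper bounds apply in particular to model (1), whereas our lower bounds use non-Gaussian alternatives. Faster rates may be possible within (1), or when $\boldsymbol\Sigma$ is known.

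---

# Supplementary Materials

## S1 Notation and Standard Results

The constants $C,c>0$ depend only on $\rho$, and on $r$ in Section S4. They may change from line to line.

List the variables $\pm Z_i$, $i\in\mathcal H_0$, as $\xi_1,\dots,\xi_{2p_0}$. Then $N_0(z)=\#\{j:\xi_j>z\}$ for $z\ge0$. Write $\xi_j=\langle v_j,X\rangle$, where $X$ is a standard Gaussian vector and $\|v_j\|\le1$. Let $\xi_{(k)}$ be the $k$th largest value, with $\xi_{(k)}=-\infty$ for $k>2p_0$. Ties are broken by index.

Call $j$ and $k$ *separated* if $\|v_j-v_k\|\ge\delta$, where $\delta^2=(1-\rho)/2$. Under (A1) and (A2), each index is separated from all but at most $d$ indices.

We use three standard results.

- *Sudakov minoration.* For $k$ pairwise separated indices, $E\max\xi_j\ge c'\delta\sqrt{\log k}$, with $c'>0$ universal.
- *Gaussian concentration.* For any fixed set of indices, $P(\max\xi_j\le E\max\xi_j-x)\le e^{-x^2/2}$ for $x\ge0$.
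- *Bernstein's inequality.* If $F$ is bounded and its Fourier transform is supported in $[-\Omega,\Omega]$, then $\|F^{(k)}\|_\infty\le\Omega^k\|F\|_\infty$.

## S2 Lemmas

Lemmas 1–4 are used for Theorem 1, and Lemma 5 for Theorem 2.

**Lemma 1.** *Assume (A1) and (A2). There is $a=a(\rho)\in(0,1/4]$ with the following property. Let $m\ge d$, $y>0$, and let $J$ be a fixed index set with $|J|\ge e^ym$. With probability at least $1-Ce^{-cy}$, at least $m$ indices $j\in J$ have $\xi_j\ge4a\sqrt y$.*

*Proof.* We may assume that $y$ is large. Draw $k=\lfloor e^{y/3}\rfloor$ indices uniformly from $J$, independently of each other and of $\xi$. They fail to be pairwise separated with probability at most $k^2d/|J|\le e^{-y/3}$.

If they are separated, the maximum of the sampled values has conditional mean at least $8a\sqrt y$, for a suitable $a$. It is then at least $4a\sqrt y$, except with probability $e^{-8a^2y}$.

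Finally, the sample meets the top $m$ indices of $J$ with probability at most $ke^{-y}$. If it does not, the top $m$ values are all at least the sampled maximum. ∎

**Lemma 2.** *Assume only that $\|v_j\|\le1$ for all $j$. For $\lambda>0$ and $T=\xi_{(m)}\vee4\lambda$,*
$$E\sum_je^{\lambda(\xi_j-T)}1(\xi_j>T)\le2m.$$

*Proof.* Call the left side $\mathcal S$; it is finite. As a function of $X$, $T$ is 1-Lipschitz. Gaussian integration by parts gives
$$E\big[\xi_j\{e^{\lambda(\xi_j-T)}-1\}_+\big]=\lambda E\big[e^{\lambda(\xi_j-T)}1(\xi_j>T)\langle v_j,v_j-\nabla T\rangle\big].$$
Sum over $j$. The right side is at most $2\lambda\mathcal S$. Fewer than $m$ indices have $\xi_j>T$, and each of them has $\xi_j>4\lambda$. So the left side is at least $4\lambda(\mathcal S-m)$. Hence $\mathcal S\le2m$. ∎

The next lemma is the main step. It uses the familiar splitting of a Gaussian vector into two independent parts. The Fourier calculation in Step 2 follows the approach of Berman (1969) to Gaussian local times.

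**Lemma 3.** *Assume (A1), (A2) and $p_1\le p/2$, and use the notation (5). There is $C_0=C_0(\rho)$ such that the following holds with probability at least $1-Ce^{-c\ell}$. We have $\xi_{(m)}\ge4a\sqrt L$, and for every $z\ge\xi_{(m)}$ there is a polynomial $P$ of degree at most $n$ with*
$$\sup_{|x|\le1}\Big|\frac{N_0(z+wx)}m-P(x)\Big|\le2e^{-\ell}.\tag{8}$$

*Proof.* We may assume that $\ell$ is large. Call an event *likely* if its probability is at least $1-Ce^{-c\ell}$. By (5),
$$L\ge A_0\ell,\qquad d\le me^{-A_0\ell}.$$
Since $2p_0\ge p=e^Lm$, Lemma 1 shows that $\xi_{(m)}\ge4a\sqrt L$ is likely. On this event, $\xi_{(m)}-w>0$.

Let $\xi'$ be an independent copy of $\xi$, and set
$$\eta=a\sqrt{\ell/L},\qquad\zeta=\eta\xi+\sqrt{1-\eta^2}\,\xi',\qquad Y=\xi-\eta\zeta.$$
The vector $\zeta$ has the law of $\xi$. It is uncorrelated with $Y$, hence independent of $Y$. Also $w=a\eta\sqrt\ell$.

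Put $k_1=\lceil e^\ell m\rceil$ and $k_2=\lceil e^{\ell/a^2}m\rceil$; both $2k_1$ and $k_2$ are at most $p$. Let $I$ index the $2k_1$ largest entries of $\xi$, and let $J$ index the $k_2$ largest entries of $Y$. Define
$$G(z)=\#\{j\in J:\xi_j>z\}.$$

*Step 1: $G$ approximates $N_0$.* For $x>0$, let $n_x=\#\{j\in I:\zeta_j>(2a+x)\sqrt\ell\}$. An index counted here has $\xi_j>2\sqrt L$ or $\xi'_j>x\sqrt\ell$. Since $I$ is independent of $\xi'$,
$$En_x\le2pe^{-2L}+2k_1e^{-x^2\ell/2}=2me^{-L}+2k_1e^{-x^2\ell/2}.$$
By Markov's inequality, it is likely that
$$n_a\le k_1,\qquad n_3\le me^{-\ell}/2.\tag{9}$$

Now condition on $Y$. Apply Lemma 1 to $\zeta$, first on the top $k_1$ indices of $Y$ and then on $J$. It is likely that
$$\xi_{(m)}\ge Y_{(k_1)}+4a\eta\sqrt\ell,\qquad\xi_{(m)}\ge Y_{(k_2)}+4\eta\sqrt\ell.\tag{10}$$

Assume (9) and (10). At least $k_1$ indices in $I$ have $\zeta_j\le3a\sqrt\ell$, so $Y_{(k_1)}\ge\xi_{(2k_1)}-3a\eta\sqrt\ell$. The first part of (10) then gives $\xi_{(2k_1)}\le\xi_{(m)}-w$. Thus every $j$ with $\xi_j>\xi_{(m)}-w$ belongs to $I$.

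If such a $j$ is outside $J$, the second part of (10) gives $\zeta_j>(4-a)\sqrt\ell\ge(2a+3)\sqrt\ell$. So $j$ is counted by $n_3$. Therefore
$$0\le N_0(z)-G(z)\le me^{-\ell}/2\qquad\text{for all }z\ge\xi_{(m)}-w.\tag{11}$$

*Step 2: $G$ is nearly band-limited.* Let $\Omega=\sqrt{2A_0L}/(a\delta)$, so that $\Omega^2\eta^2\delta^2/2=A_0\ell$. The set $J$ depends only on $Y$. Hence, for $|\omega|\ge\Omega$,
$$E\Big(\Big|\sum_{j\in J}e^{i\omega\xi_j}\Big|^2\,\Big|\,Y\Big)\le\sum_{j,k\in J}e^{-\omega^2\eta^2\|v_j-v_k\|^2/2}\le k_2d+k_2^2e^{-A_0\ell}\le2k_2^2e^{-A_0\ell}.$$

Fix a smooth even function $\chi$ with values in $[0,1]$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Let $F$ be the convolution of $G$ with the kernel whose Fourier transform is $\chi(\omega/\Omega)$. Then $\|F\|_\infty\le Ck_2$, and Bernstein's inequality gives
$$\|F^{(k)}\|_\infty\le Ck_2(2\Omega)^k\qquad(k\ge0).\tag{12}$$

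The function $G-F$ is square integrable. Its Fourier transform has modulus $\{1-\chi(\omega/\Omega)\}\,|\sum_{j\in J}e^{i\omega\xi_j}|/|\omega|$. By Plancherel's identity,
$$E\|G-F\|_2^2\le Ck_2^2e^{-A_0\ell}/\Omega.$$

Now $G$ is monotone and $F$ is $Ck_2\Omega$-Lipschitz. So if $|G-F|=y$ at some point, then $|G-F|\ge y/2$ on an adjacent interval of length $y/(2Ck_2\Omega)$. Consequently
$$E\|G-F\|_\infty^3\le Ck_2\Omega\,E\|G-F\|_2^2\le Ck_2^3e^{-A_0\ell}\le Cm^3e^{-4\ell}.$$
It is therefore likely that
$$\|G-F\|_\infty\le me^{-\ell}/2.\tag{13}$$

*Step 3: Taylor expansion.* We have $\Omega w=\sqrt{2A_0}\,a\ell/\delta$. Choose $C_0$ so that $n\ge2e^2\Omega w$ and $n\ge(a^{-2}+2)\ell$. By (12), the Taylor polynomial of $F$ of degree $n-1$ at any point $z$ has error at most
$$Ck_2(2e\Omega w/n)^n\le Ck_2e^{-n}\le me^{-\ell}$$
on $[z-w,z+w]$. Together with (11) and (13), this proves (8). ∎

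The next lemma is a quantitative form of a classical obstruction to fast decreasing polynomials; compare Ivanov and Totik (1990).

**Lemma 4.** *For each $\theta>0$ there is $c_\theta>0$ with the following property. If a real polynomial $P$ of degree at most $n$ satisfies $|P(x)|\le e^{-\theta nx_+}$ on $[-1,1]$, then $|P|\le e^{-c_\theta n}$ on $[0,1]$.*

*Proof.* Let $f(z)=P(\sin z)$ and $r_0=e^{-16\pi/\theta}$. We have $\log|f|\le0$ on the real line, and $\log|f(u)|\le-\theta nu/2$ for $u\in[0,1]$. The function $e^{inz}f(z)$ is bounded and analytic in the upper half-plane.

Take $z=x+iy$ with $y>0$ and $|z|=r_0$. Then $|u-z|\le2u$ for $u\ge r_0$, so the Poisson inequality gives
$$\log|f(z)|\le ny+\frac1\pi\int\frac{y\log|f(u)|}{|u-z|^2}\,du\le ny-\frac{\theta ny}{8\pi}\int_{r_0}^1\frac{du}u=-ny.$$
By conjugation, $\log|f(z)|\le-n|\operatorname{Im}z|$ on the whole circle $|z|=r_0$.

At points with $|z|\le r_0/2$, the Poisson kernel of this disc is at least $1/3$. The mean of $|\operatorname{Im}z|$ on the circle is $2r_0/\pi$. By subharmonicity, $\log|f|\le-nr_0/5$ at these points. This bounds $P$ on $[0,\sin(r_0/2)]$, and the hypothesis bounds it on the rest of $[0,1]$. ∎

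For the last lemma, let
$$K(x,y)=\phi(y)\,\beta^{-1}\phi\{(x-\sqrt\rho\,y)/\beta\}$$
be the standard bivariate normal density with correlation $\sqrt\rho$. Put
$$\Lambda(u,x)=\beta^{-1}\int_0^x\sqrt{(y^2-2\beta u)_+}\,dy.$$

**Lemma 5.**

*(a) $\|\psi_k\|_\infty\le C$ and $\|\psi_k\|_1+\|\psi_k'\|_2\le C\sqrt{k+1}$.*

*(b) $K(x,y)=\sum_k\lambda_k\psi_k(x)\psi_k(y)$, where $\lambda_k=e^{-k\vartheta}/\sqrt{2\pi(1+\beta)}$.*

*(c) For $z\ge0$, $\int_{|x|>z}|\psi_k|\le C\sqrt{k+1}\,e^{-\Lambda(k+1/2,z)}$.*

*(d) If $k\to\infty$ through even integers, $z>0$, and $z^2/k$ has a finite limit greater than $2\beta$, then $\int_{|x|>z}\psi_k=e^{-\Lambda(k,z)+o(k)}$.*

*Proof.* Part (a) follows from Cramér's bound $|h_k|\le1$, the identities $\|xh_k\|_2^2=\|h_k'\|_2^2=k+1/2$, and the Cauchy–Schwarz inequality.

Part (b) is Mehler's formula
$$\sum_kq^kh_k(x)h_k(y)=\frac1{\sqrt{\pi(1-q^2)}}\exp\Big\{-\frac{(1+q^2)(x^2+y^2)-4qxy}{2(1-q^2)}\Big\},$$
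with $q=e^{-\vartheta}=\sqrt{(1-\beta)/(1+\beta)}$ and both arguments divided by $\sqrt\beta$.

For (c), we have $\psi_k''=g\psi_k$, where $g(x)=\beta^{-2}(x^2-x_*^2)$ and $x_*=\sqrt{\beta(2k+1)}$. On $(x_*,\infty)$, $\psi_k$ is positive and decreasing. There the function $\psi_k'^2-g\psi_k^2$ has derivative $-g'\psi_k^2\le0$ and vanishes at infinity. Thus $-\psi_k'/\psi_k\ge\sqrt g$. With (a), this gives $|\psi_k(x)|\le Ce^{-\Lambda(k+1/2,|x|)}$ for all $x$. Integration proves (c), since $\sqrt g\ge1$ beyond $x_*+1$.

In the regime of (d), the Plancherel–Rotach formula (Szegő, 1975, Theorem 8.22.9) gives $\psi_k(z+1)=e^{-\Lambda(k,z)+o(k)}$. The integral is at least $2\psi_k(z+1)$, and (c) supplies the matching upper bound. ∎

## S3 Proofs of Theorem 1, Its Corollaries and Proposition 1

**Proof of Theorem 1.** Fix a power of two $m$ for which $\ell$ is large. Let $\theta=a^3/(2C_0)$, so that $\theta n\le a^3\ell$. Put $c_1=\frac12\min(c_\theta C_0,a^3)$.

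Apply Lemma 3, and apply Lemma 2 with $\lambda=a\sqrt L$ followed by Markov's inequality. With probability at least $1-Ce^{-c\ell}$, the conclusions of Lemma 3 hold, $T=\xi_{(m)}$, and the sum in Lemma 2 is at most $me^{c_1\ell}$. We work on this event.

Since $\hat z\ge\xi_{(m)}$ and $\lambda w=a^3\ell$,
$$N_0(\hat z+wx)/m\le e^{c_1\ell-a^3\ell x}\qquad(x\ge0).\tag{14}$$

Let $P$ satisfy (8) at $z=\hat z$. For $x<0$, the expression in (6) is at most $p_1/m+2$, because $0\le N-N_0\le p_1$. For $x\ge0$, it is at most $e^{c_1\ell}+2$, by (8) and (14). The criterion is therefore at most $3e^{c_1\ell}(1+p_1/m)$ at $P$, and hence also at $\widehat P$. It follows that
$$|\widehat P(x)-P(x)|\le6e^{c_1\ell}(1+p_1/m)\,e^{-\theta nx_+}\qquad(|x|\le1).$$
By Lemma 4, $|\widehat P-P|\le6(1+p_1/m)e^{-c_1\ell}$ on $[0,1]$. Using (8) for $x\le1$ and (14) for $x>1$, we obtain
$$\sup_{x\ge0}\Big|1(x\le1)\widehat P(x)-\frac{N_0(\hat z+wx)}m\Big|\le8\Big(1+\frac{p_1}m\Big)e^{-c_1\ell}.$$

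Recall that $e^{-\ell}=\Delta(m)^{1/A_0}$. If $m/2\le R(t)<m$, then $\Delta(m)\le2\Delta(R(t))$. So (2) holds for all such $t$, except with probability $C\Delta(m)^c$. If $\Delta(m)$ exceeds a fixed positive constant, (2) holds for these $t$ trivially, once $C$ is large.

Finally, sum the failure probabilities over the powers of two with $\Delta(m)\le2u$. We may take $c\le1$, so that $\Delta(m)^c\le(m/p)^c+(d/m)^c$. Both resulting series are geometric, with terms at most $(2u)^c$. The total is at most $Cu^c$. ∎

**Proof of Corollary 1.** For the upper bound, we may assume $u=\Delta(s)^{1/2}<1$. If $us\le R(t)\le s/u$, set $\widehat V(t)=R(t)\widehat{\mathrm{FDP}}(t)$. In this range $\Delta(R(t))\le u$, so the loss is at most $2Cu^c$ on the event of Theorem 1. For all other $t$, set $\widehat V(t)=R(t)$. The loss there is at most $\{R(t)\wedge s\}/\{R(t)\vee s\}\le u$. The loss never exceeds 1, and the upper bound follows.

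For the lower bound, first let all statistics be independent $N(0,1)$. Declare either none or $s$ of them non-null. The data have the same law in both cases, while $V(1)$ differs by $s$. Hence $\mathcal R\ge s/(2p)$.

Next put $d'=\min(d,\lceil s/2\rceil)\ge d/2$, $q=\lfloor p/d'\rfloor$ and $t=1/q$. Form $q$ independent groups of $d'$ identical statistics. Let the remaining statistics be non-nulls equal to 0. Compare two experiments:

- all groups are null and $N(0,1)$;
- one uniformly chosen group is instead non-null, and is drawn from $N(0,1)$ conditioned on rejection at $t$.

In both, $p_1\le2d'-1\le s$. In both, exactly one group is rejected with probability $(1-1/q)^{q-1}\ge1/e$. Given this event, the data have the same law and $R(t)=d'\le s$. But $V(t)=d'$ in the first experiment and $V(t)=0$ in the second. Hence $\mathcal R\ge d/(4es)$.

The two bounds together give $\Delta(s)\le(2+4e)\mathcal R\le13\mathcal R$. ∎

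**Proof of Corollary 2.** The sample means are independent of the sample variances $\hat\sigma_{ii}$. Given these variances, the null $Z_i$ are centered Gaussian, with the original correlations and with variances $\sigma_{ii}/(2\hat\sigma_{ii})$. Chernoff's bound gives $P(\chi^2_\nu/\nu\notin[1/2,2])\le2e^{-\nu/11}$. So (A1) holds conditionally, except with probability $2/p$. Apply Theorem 1 conditionally. The extra $2/p$ is absorbed into $Cu^c$, because the assertion is vacuous for $u<1/p$. ∎

**Proof of Proposition 1.** The loss is at most 1, so assume $h\le1$. Put $m=\lceil s/h\rceil$. Both $V(t)$ and $\check V$ lie in $[R(t)-s,R(t)]$. So the loss is at most $h$ when $V(t)\ge m$.

When $V(t)<m$, we have $T=z$ in Lemma 2 with $\lambda=z/4$. Hence
$$E\{N_0(z+h);\,V(t)<m\}\le2me^{-zh/4}\le\frac{4s}{hz^2}.$$
Moreover, $|\check V-V(t)|$ is at most $N_0(z+h)$ plus the number of non-nulls with $z<|Z_i|\le z+h$. Under (1), that number has mean at most $sh$. The risk is therefore at most $2h+4/(hz^2)\le C(\log z)/z$. ∎

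## S4 Proof of Theorem 2

In this section $L=\log(1/\epsilon)$, $z=|z_{t/2}|$, $V=V(t)$, and $n$ is as in Section 4.2. Then $z^2\sim2rL$, $n\sim L/\vartheta$ and $\lambda_n\asymp\epsilon$. The substitution $y^2=2Lx$ in the definition of $\Lambda$ gives
$$\Lambda(n,z)=\{\kappa+o(1)\}L,\qquad\kappa=\kappa_\rho(r).\tag{15}$$
The integrand defining $\kappa$ is at most 1, so $\kappa\le r-\gamma$.

### Part (a): upper bound

Write the null vector as $U+e$, where $U\sim N(0,\mathbf B)$ and $e\sim N(0,\mathbf A)$ are independent. The correlation matrix of $e$ has norm at most $d/\beta^2$. By the Schur product theorem, so does each of its entrywise powers. Expanding in Hermite polynomials therefore gives, for bounded $g$,
$$\mathrm{Var}\Big\{\sum_{i\in\mathcal H_0}g(Z_i)\,\Big|\,U\Big\}\le\frac d{\beta^2}\sum_{i\in\mathcal H_0}\mathrm{Var}\{g(Z_i)\mid U\}.\tag{16}$$

Let $f$ be the sum of the conditional densities of the null statistics given $U$, and let $f_k=\int f\psi_k$. If $B_{ii}=\rho$, Lemma 5(b) gives
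$$E\big|E\{\psi_k(Z_i)\mid U\}\big|=\int\Big|\int K(x,y)\psi_k(x)\,dx\Big|\,dy=\lambda_k\|\psi_k\|_1.$$
If $B_{ii}<\rho$, the left side is no larger. To see this, condition in addition on a Gaussian summand of $e_i$ with variance $\rho-B_{ii}$, and use Jensen's inequality. Thus
$$E|f_k|\le Cp\sqrt{k+1}\,e^{-k\vartheta}.$$
In particular, $\sum_kf_k\psi_k$ converges to $f$ in $L^1$ almost surely, and $E(V\mid U)=\sum_kb_kf_k$. Hence
$$\begin{aligned}\widehat V-V={}&\sum_{k<n}b_k\sum_{i\notin\mathcal H_0}\psi_k(Z_i)+\sum_{k<n}b_k\Big\{\sum_{i\in\mathcal H_0}\psi_k(Z_i)-f_k\Big\}\\&-\sum_{k\ge n}b_kf_k-\{V-E(V\mid U)\}.\end{aligned}$$
By (16) and Lemma 5(a) and (c),
$$E|\widehat V-V|\le C(s+\sqrt{dp})\,n^{3/2}e^{-\Lambda(n,z)}+Cp\sum_{k\ge n}(k+1)e^{-k\vartheta-\Lambda(k+1/2,z)}+C\sqrt{dpt}.$$

For $u\ge n$,
$$-\partial_u\Lambda(u,z)=\operatorname{arcosh}\Big(1\vee\frac z{\sqrt{2\beta u}}\Big)\le\operatorname{arcosh}\sqrt{r/\gamma}+o(1).$$
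Since $r<\gamma/\rho$, the limit on the right is strictly less than $\operatorname{arcosh}(\rho^{-1/2})=\vartheta$. So the series is at most $Cne^{-n\vartheta-\Lambda(n,z)}$. Using $pe^{-n\vartheta}\le s$, $\sqrt{dp}\le s$ and (15), we obtain the upper bound in (4).

### Part (b): the lower bound $\sqrt{dpt}$

Form $q=\lfloor p/d\rfloor$ independent groups of $d$ identical statistics. Let the remaining statistics be non-nulls equal to 0. Choose $k=\lceil\sqrt{pt/d}\rceil$ groups uniformly at random to be non-null, and let the other groups be $N(0,1)$. Then $p_1\le(k+1)d\le3\sqrt{dpt}\le s$ eventually.

Draw the non-null groups from $N(0,1)$, conditioned on non-rejection in experiment 0 and on rejection in experiment 1. Given the number of rejected groups, the data have the same law in both experiments. That number is $\mathrm{Bin}(q-k,t)$ in experiment 0 and $k+\mathrm{Bin}(q-k,t)$ in experiment 1.

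The binomial variance is $\{1+o(1)\}pt/d$, and $k\le2\sqrt{pt/d}$. So the two laws have overlap bounded away from zero. This follows from the local limit theorem along subsequences with $pt/d\to\infty$, and from the Poisson limit along subsequences with $pt/d$ bounded.

Since $V=R(t)$ in experiment 0 and $V=R(t)-kd$ in experiment 1, the minimax risk is at least $ckd\ge c\sqrt{dpt}$.

### Part (c): the lower bound $s\epsilon^{\kappa+o(1)}$

We construct two priors on factor models whose realized null densities differ, to leading order, by a multiple of $\psi_n$. In each prior, the loadings must be independent of the factors, so that the nulls remain exactly Gaussian.

*Step 1: factors.* Let $M=\lceil(r+2)L/\vartheta\rceil$. Divide $[-M,M)$ into $Q=2M^3$ intervals of length $M^{-2}$. Let $q_l$ be the standard normal probability of the $l$th interval, and put $n_l=\lceil Q/q_l\rceil$.

Take independent $N(0,1)$ factors $W_{lj}$, for $l\le Q$ and $j\le n_l$. With probability at least $1-Qe^{-Q}$, for every $l$ some $W_{lj}$ falls in the $l$th interval. On this event, let $j(l)$ be the first such index and put $x_l=W_{l,j(l)}$.

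*Step 2: isolating $\psi_n$.* For $k,k'<M$, put $\Gamma_{kk'}=M^{-2}\sum_l\psi_k(x_l)\psi_{k'}(x_l)$. This is a Riemann sum, so Lemma 5(a) and (c) give
$$|\Gamma_{kk'}-1(k=k')|\le M^{-2}\|(\psi_k\psi_{k'})'\|_1+\int_{|x|>M}|\psi_k\psi_{k'}|\le CM^{-3/2}.$$
Hence $\|\Gamma^{-1}\|_{\rm op}\le2$ eventually.

Let $g=\sum_{k<M}(\Gamma^{-1})_{kn}\psi_k$, so that $\|g\|_\infty\le C\sqrt M$. The sum $M^{-2}\sum_lg(x_l)\psi_k(x_l)$ equals $1(k=n)$ for $k<M$, and is $O(M^{3/2})$ for all $k$. By Lemma 5(b),
$$\Theta(x):=M^{-12}\sum_lg(x_l)K(x,x_l)=M^{-10}\{\lambda_n\psi_n(x)+\varrho(x)\},\qquad\|\varrho\|_1\le CM^2\epsilon^{r+2}.$$
Lemma 5(a) and (d), together with (15), now give
$$\|\Theta\|_1=o(\epsilon),\qquad\int_{|x|>z}\Theta=\epsilon^{1+\kappa+o(1)},\tag{17}$$
uniformly in the positions $x_l$.

*Step 3: two priors for the loadings.* Let $U^0_{lj}$ be independent uniform variables on $[0,1)$, independent of $W$. On the event of Step 1, obtain $U^1$ from $U^0$ by adding
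$$\tau_l=Qn_lM^{-12}g(x_l)\phi(x_l)$$
to $U^0_{l,j(l)}$ modulo 1, for every $l$. Off that event, let $U^1=U^0$. Given $W$, this operation is a fixed rotation. Therefore $U^1$ is also uniform and independent of $W$.

Since $M^{-2}\phi(x_l)\le2q_l$ and $n_l\le2Q/q_l$,
$$\sum_l|\tau_l|\le4Q^3M^{-10}\|g\|_\infty\le CM^{-1/2}.$$
Let $\mathcal E$ be the event that Step 1 succeeds and no addition wraps around. Then $P(\mathcal E)\to1$.

In experiment $b\in\{0,1\}$, make each index non-null independently with probability $\epsilon/2$. Attach each null independently to the factor $(l,j)$ with probability $U^b_{lj}/(Qn_l)$. These probabilities sum to at most 1; with the remaining probability, the null is unattached. An attached null equals $\sqrt\rho\,W_{lj}+\beta e_i$ and an unattached null equals $e_i$, where the $e_i$ are independent $N(0,1)$.

The labels and attachments are independent of $W$. Given them, the nulls therefore have a Gaussian law allowed in $\mathcal F(\rho,1)$.

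*Step 4: matching the data.* Given $(W,U^0)$, the nulls of experiment $b$ are independent with a common density $f^b$. On $\mathcal E$,
$$f^1-f^0=\Theta-\phi\int\Theta,$$
and this has $L^1$ norm $o(\epsilon)$.

We hide the difference in the alternatives, by a standard device from robust estimation (see Chen, Gao and Ren, 2018). On $\mathcal E$, draw the non-nulls independently from
$$g^b=\frac{2-\epsilon}\epsilon\,(f^{1-b}-f^b)_++c_2\phi .$$
Here $c_2\in[0,1]$ makes the integral equal to 1, and it is the same for both values of $b$. Off $\mathcal E$, draw the non-nulls from $\phi$.

On $\mathcal E$, the mixture $(1-\epsilon/2)f^b+(\epsilon/2)g^b$ does not depend on $b$. The data thus have the same conditional law in both experiments.

*Step 5: conclusion.* Given $(W,U^0)$, the count $V$ is binomial with mean
$$\bar V_b=p(1-\epsilon/2)\int_{|x|>z}f^b,$$
and $E\bar V_b\le pt$. By (17) and $\kappa<r$, on $\mathcal E$ we have $\bar V_1-\bar V_0\ge D$ for a deterministic $D=s\epsilon^{\kappa+o(1)}$.

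For any estimator $\widehat V$, Step 4 implies
$$\sum_bP_b(|\widehat V-\bar V_b|\ge D/2)\ge P(\mathcal E).$$
Chebyshev's inequality gives $P_b(|V-\bar V_b|\ge D/4)\le16pt/D^2$. Also $P_b(p_1>s)\to0$, because $s\ge\sqrt p\to\infty$. Hence
$$\sum_bP_b\big(|\widehat V-V|\ge D/4,\ p_1\le s\big)\ge1-o(1)-32pt/D^2.$$
If $D\ge10\sqrt{pt}$, the minimax risk is therefore at least $cD$. If $D<10\sqrt{pt}$, Part (b) gives the same conclusion. This proves (4). ∎
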